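\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\title{A finite seven-neighbour packing in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D(n)$ be the largest number $m$ for which there is a finite packing of equal spheres in $n$-dimensional Euclidean space such that every sphere touches at least $m$ others. In the plane, $D(2)=3$. In three dimensions the known bounds were $6\le D(3)\le 8$, and it was an open problem whether seven neighbours are possible. We show that they are. In particular, $D(3)$ is greater than half of the kissing number.
\end{abstract}

\section{Introduction}

Consider a finite nonempty family of equal nonoverlapping spheres in ${\bf R}^n$. We call it an {\em $m$-neighbour packing} if each sphere touches at least $m$ others. Denote by $D(n)$ the largest $m$ for which such a finite packing exists.

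Questions of this kind go back to L. Fejes T\'oth and H. Sachs \cite{FS}. N. Alon \cite{Alon} studied the problem in high dimensions, and I. Talata \cite{Tal} studied it for translates of a convex body. A survey is given by K. Swanepoel \cite[Section 4.2]{Sw}.

Upper bounds come from one-sided kissing arrangements. If the center of a sphere is a vertex of the convex hull of all centers, then its kissing points lie in an open hemisphere. This gives $D(2)\le3$, and seven circles of the hexagonal packing show that $D(2)=3$. In three dimensions a closed hemisphere holds at most 9 kissing points (G. Fejes T\'oth \cite{GFT}), and an open one at most 8 (G. Kert\'esz \cite{Ker}). Hence $D(3)\le 8$.

On the other hand, $D(3)\ge6$. To see this, let $\pm r_1,\ldots,\pm r_6$ be the minimal vectors of the face-centered cubic lattice, and place spheres at the points
$$c_1r_1+\ldots+c_6r_6,\qquad c_i\in\{0,1\}.$$
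Changing any one of the six coefficients gives a neighbour. G. Wegner found a packing of 240 spheres in which every sphere has exactly six neighbours (see \cite{Sw}). As far as we know, the bound $D(3)\ge6$ has not been improved. A part of a lattice packing cannot improve it, because a vertex of the convex hull has no two opposite neighbours.

In this paper we prove that $D(3)\ge7$. We do not decide between the two remaining values 7 and 8.

One step of the proof parallels the reflection argument in O. Musin's determination of the one-sided kissing number in four dimensions \cite[Theorem 1]{Mus}. He splits an arrangement on a hemisphere into $a$ points near the equator and $b$ other points, reflects the latter, and obtains a kissing arrangement of $a+2b$ points. There this is used for an upper bound. We use the same count for a construction, and reflect a whole packing. For $a=3$ and $b=2$ we get seven kissing points, and they can lie in an open hemisphere.

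Reflected face-centered cubic packings are the twins of crystallography. The first idea would be to join twenty of them as in Mackay's icosahedral packing \cite{Mac}. However, regular tetrahedra do not close up around an edge, and the required contacts are lost. We use instead a network of long thin rods, cut from many different lattices.

\section{On reflected lattice packings}

All spheres below have diameter $\sqrt2$, and we identify them with their centers. So a set $X\subset{\bf R}^3$ is a {\em packing} if the distance between any two of its points is at least $\sqrt2$. Two points at distance $\sqrt2$ are {\em neighbours}.

Let
$$\Lambda:=\{(x_1,x_2,x_3)\in{\bf Z}^3:\; x_1+x_2+x_3 \mbox{ is even}\}.$$
Denote by $R(\Lambda)$ the set of its twelve vectors of length $\sqrt2$, and by $N(\Lambda)$ the set of eight vectors $(\pm1,\pm1,\pm1)$. For a lattice $L=g\Lambda$, where $g$ is an orthogonal map, put $R(L):=gR(\Lambda)$ and $N(L):=gN(\Lambda)$. These sets depend only on $L$, since the orthogonal maps that preserve $\Lambda$ are the symmetries of the cube.

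Let $u\in N(L)$. The following facts are checked at once for $L=\Lambda$, $u=(1,1,1)$. We have $2u\in L$, and $x\cdot u$ is even for all $x\in L$. Six vectors of $R(L)$ are orthogonal to $u$; they form a regular hexagon and generate $L\cap u^\perp$. Three vectors of $R(L)$ satisfy $r\cdot u=-2$, and the difference of any two of them is in $R(L)$. The other three are their negatives.

Let
$$\sigma_u x:=x-\frac23(x\cdot u)u$$
be the reflection in $u^\perp$. The lattice $\sigma_uL$ is called a {\em twin} of $L$. It is different from $L$, and $u\in N(\sigma_uL)$.

The first theorem is an analogue of \cite[Theorem 1]{Mus}.

\begin{theorem}
Let $u\in N(L)$, and let $c$ be an even integer. Denote by $p'$ the mirror image of $p$ in the plane $H=\{x: x\cdot u=c\}$, and put $L_-=\{p\in L: p\cdot u\le c\}$. Then $L_-\cup L_-'$ is a packing.

If $X\subset L_-$, and a point $p\in X\cap H$ has $a$ neighbours in $X\cap H$ and $b$ neighbours in $X\setminus H$, then $p$ has $a+2b$ neighbours in $X\cup X'$.
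\end{theorem}

\begin{proof}
For distinct $p,q\in L_-$ we have $|p'-q|\ge|p-q|\ge\sqrt2$. If $p\in H$, then $p'=p$. If $p\in L_-\setminus H$, then $p\cdot u\le c-2$, so $|p-p'|\ge4/\sqrt3>\sqrt2$. The second statement holds because the reflection fixes $H$ pointwise.
\end{proof}

We use only $c=0$ and $c=-6$. In these cases $p'=\sigma_up$ and $p'=\sigma_up-4u$, respectively. Since $4u\in\sigma_uL$, in both cases
$$L_-'=\{p\in\sigma_uL:\; p\cdot u\ge c\},\qquad L\cap H=\sigma_uL\cap H. \eqno(1)$$

\medskip

\noindent{\bf Definition.} Let $R(L)=\{\pm r_1,\ldots,\pm r_6\}$. Put
$$W(L):=\{c_1r_1+\ldots+c_6r_6:\; c_i\in\{-1,0,1\}\}.$$
A point $k$ of a set $K\subset L$ is a {\em middle point} of $K$ if $k+r\in K$ and $k-r\in K$ for some $r\in R(L)$.

\medskip

For $w\in W(L)$ and $u\in N(L)$ we have
$$|w|\le6\sqrt2,\qquad -6\le w\cdot u\le6, \eqno(2)$$
and the value $w\cdot u=-6$ is attained.

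\begin{theorem}
Let $K\subset L$ and $Y=K+W(L)$. Then

\medskip

\noindent $1)$ for all $p\in Y$ and $r\in R(L)$, at least one of the points $p\pm r$ is in $Y$;

\medskip

\noindent $2)$ a middle point of $Y$ has at least seven neighbours in $Y$;

\medskip

\noindent $3)$ if $k$ is a middle point of $K$, then all points of $k+W(L)$ are middle points of $Y$.
\end{theorem}

\begin{proof}
Let $p=k+\sum c_ir_i$. If $c_i\le0$, then $p+r_i\in Y$, and if $c_i\ge0$, then $p-r_i\in Y$. This proves 1). So each of the six pairs $\pm r_i$ gives a neighbour of $p$. For a middle point some pair gives two, which proves 2). Finally, $k\pm r\in K$ implies $p\pm r\in Y$.
\end{proof}

Now we construct two infinite packings. The first one will be placed at the vertices of the convex hull. The second one lets us pass from a lattice to its twin. In both statements $i,j$ denote nonnegative integers.

\begin{cor}
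Let $u\in N(L)$, and let $r_1,r_2\in R(L)$ be distinct vectors with $r_1\cdot u=r_2\cdot u=-2$. Put
$$T=\{ir_1+jr_2:\; i+j\le4\},\qquad K=T\cup\{jr_1: j\ge0\}\cup\{jr_2: j\ge0\},$$
$$X=\{p\in K+W(L):\; p\cdot u\le0\}.$$
Then $X\cup\sigma_uX$ is a packing in which every point has at least seven neighbours.
\end{cor}

\begin{proof}
It is a packing by Theorem 1 with $c=0$. By symmetry it is enough to consider $p\in X$. Write $p=k+w$, where $k\in K$, $w\in W(L)$, and let $Y=K+W(L)$.

Suppose $p\cdot u=0$. Theorem 2, applied to the three pairs of minimal vectors orthogonal to $u$, gives $a\ge3$. By (2) we have $k\cdot u\ge-6$, so $k=ir_1+jr_2$ with $i+j\le3$. Then $k+r_1$ and $k+r_2$ are in $T$, so $p+r_1$ and $p+r_2$ are in $X$. Hence $b\ge2$, and
$$a+2b\ge7.$$

Suppose $p\cdot u<0$. Then all neighbours of $p$ in $Y$ belong to $X$, so it suffices to show that $p$ is a middle point of $Y$. Every $k\ne0$ is a middle point of $K$: this is clear on the two rays, and for $k=ir_1+jr_2\in T$ with $i,j\ge1$ we have $k\pm(r_1-r_2)\in T$. There remains the case $k=0$. Let $r_3$ be the third minimal vector with $r_3\cdot u=-2$, and write $p=\sum c_mr_m$ as in the definition of $W(L)$. Then $c_1+c_2+c_3>0$, so one of $c_1,c_2$ is nonnegative, say $c_1$. Therefore $p-r_1\in W(L)\subset Y$ and $p+r_1\in r_1+W(L)\subset Y$.
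\end{proof}

\begin{cor}
Let $u\in N(L)$, $M=\sigma_uL$, and let $r\in R(L)$ satisfy $r\cdot u=-2$. Let $s_1,\ldots,s_6$ be the minimal vectors orthogonal to $u$, in cyclic order, and $s_7=s_1$. Put
$$G=\{is_m+js_{m+1}:\; i+j\le20,\; 1\le m\le6\},$$
$$K_1=\{jr: j\ge0\},\qquad K_2=G\cup\{js_m:\; j\ge0,\; 1\le m\le6\},$$
$$X_1=\{p\in K_1+W(L):\; p\cdot u\le-6\},\qquad X_2=K_2+W(M).$$
Then $X_1\cup X_2$ is a packing in which every point has at least seven neighbours.
\end{cor}

\begin{proof}
By (2), $p\cdot u\ge-6$ for all $p\in X_2$. So Theorem 1 with $c=-6$ and (1) show that $X_1\cup X_2$ is a packing.

Every point of $K_2$ is a middle point of $K_2$. Indeed, it either lies on one of the three lines ${\bf R}s_m$, or it equals $is_m+js_{m+1}$ with $i,j\ge1$, and then we use the vector $s_m-s_{m+1}$. By Theorem 2, every point of $X_2$ has at least seven neighbours.

Let $p=jr+w\in X_1$. If $p\cdot u<-6$, then $j\ge1$ by (2), so $jr$ is a middle point of $K_1$. Thus $p$ has at least seven neighbours in $K_1+W(L)$, and they all belong to $X_1$.

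If $p\cdot u=-6$, we show that $p\in X_2$. By (1) we have $p\in M$, and by (2) we have $j\le6$. Choose $w_0\in W(M)$ with $w_0\cdot u=-6$. Then $p-w_0\in M\cap u^\perp$, so $p-w_0=i_1s_m+i_2s_{m+1}$ for some $m$ and some integers $i_1,i_2\ge0$. We get
$$\frac32(i_1+i_2)^2\le 2(i_1^2+i_1i_2+i_2^2)=|p-w_0|^2\le(18\sqrt2)^2=648.$$
Hence $i_1+i_2\le20$ and $p-w_0\in G$.
\end{proof}

\section{An extension of the reflection method}

One reflection does not give a finite packing. In this section we allow repeated reflections, and reduce the problem to a problem about segments.

Let $\Gamma$ be the group generated by the reflections $\sigma_u$, $u\in N(\Lambda)$, and let
$${\cal L}:=\{g\Lambda:\; g\in\Gamma\}.$$
The matrices in $\Gamma$ are rational. So every $L\in{\cal L}$ consists of rational points, and every rational point has a positive integer multiple in $L$.

\medskip

\noindent{\bf Proposition.} {\em Any two lattices in ${\cal L}$ are joined by a finite chain in ${\cal L}$ in which consecutive lattices are twins. The closure of $\Gamma$ contains all rotations about the origin.}

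\begin{proof}
For $g\in\Gamma$ and $u\in N(\Lambda)$, the lattice $g\sigma_u\Lambda=\sigma_{gu}(g\Lambda)$ is a twin of $g\Lambda$. This gives the first statement.

The product of the reflections for $(1,1,1)$ and $(1,1,-1)$ is a rotation about the axis $(1,-1,0)$ by an angle $\varphi$ with $2\cos\varphi=-14/9$. This number is not an algebraic integer, so the rotation has infinite order. The vectors $(1,-1,1)$ and $(1,-1,-1)$ give the same for the axis $(1,1,0)$. Thus the closure of $\Gamma$ contains all rotations about two perpendicular axes, and these generate the rotation group.
\end{proof}

\noindent{\bf Definition.} A {\em rod} is a pair $(I,L)$, where $L\in{\cal L}$, and $I$ is a closed segment with distinct rational endpoints that is parallel to a vector of $R(L)$. For a finite set of rods, denote by $F_L$ the union of the segments of the rods with lattice $L$.

A finite nonempty set of rods is a {\em network} if the following holds. Every point $o$ that lies in more than one of the sets $F_L$ lies in exactly two of them, $F_L$ and $F_M$, where $M=\sigma_uL$, $u\in N(L)$. Moreover, in some neighbourhood of $o$ these two sets have one of the following forms (Fig. 1).

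\medskip

\noindent {\em Corner.} $F_L$ consists of two rays from $o$ with distinct directions $r_1,r_2\in R(L)$, where $r_1\cdot u=r_2\cdot u=-2$. The set $F_M$ consists of the two rays from $o$ with directions $\sigma_ur_1,\sigma_ur_2$.

\medskip

\noindent {\em Landing.} $F_L$ is one ray from $o$ with direction $r\in R(L)$, where $r\cdot u=-2$. The set $F_M$ consists of the three lines through $o$ in the directions of $R(M)\cap u^\perp$.

\medskip

\noindent Such points $o$ are called {\em junctions}. A point $q\in F_L$ is {\em loose} if it is not a junction and $F_L$ contains no segment with midpoint $q$. A network without loose points is {\em closed}.

\begin{center}
\begin{picture}(320,130)(-160,-80)
\multiput(-150,0)(8,0){16}{\line(1,0){4}}
\put(-50,0){\circle*{4}}
\put(90,0){\circle*{4}}
\thicklines
\put(-50,0){\line(-2,1){70}}
\put(-50,0){\line(-2,-1){70}}
\put(-50,0){\line(-1,1){40}}
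\put(-50,0){\line(-1,-1){40}}
\put(40,0){\line(1,0){100}}
\put(54,-12){\line(3,1){72}}
\put(54,12){\line(3,-1){72}}
\put(90,0){\line(-1,-3){14}}
\thinlines
\put(-46,5){$o$}
\put(87,7){$o$}
\put(-66,28){$F_M$}
\put(-66,-34){$F_L$}
\put(128,17){$F_M$}
\put(85,-36){$F_L$}
\put(-100,-58){corner}
\put(74,-58){landing}
\put(-13,-76){Fig. 1}
\end{picture}
\end{center}

Rods with the same lattice may intersect in any way. Junctions and loose points are endpoints of rods, so they are rational and there are finitely many of them.

\begin{theorem}
If a closed network exists, then $D(3)\ge7$.
\end{theorem}

\begin{proof}
Choose $\varepsilon>0$ such that the balls of radius $3\varepsilon$ about the junctions are disjoint, and the whole network inside each of them is a corner or a landing. Now multiply the network by a large integer $t$, keeping the notation. We choose $t$ so that the endpoints of each rod lie in its lattice, and each junction lies in both of its lattices. There are arbitrarily large such $t$.

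Start with the finite sets $K_L=F_L\cap L$. At each corner $o$ add $o+T$ to $K_L$ and $o+\sigma_uT$ to $K_M$. At each landing $o$ add $o+G$ to $K_M$. Here $T$ and $G$ are the sets from Corollaries 1 and 2. Put
$$Y_L:=K_L+W(L).$$
Every point of $Y_L$ is within distance $C=26\sqrt2$ of $F_L$.

For each junction $o$, let $c=0$ if it is a corner and $c=-6$ if it is a landing. Inside the ball of radius $2\varepsilon t$ about $o$, delete from $Y_L$ the points with $(p-o)\cdot u>c$, and from $Y_M$ the points with $(p-o)\cdot u<c$. Let $X$ be the union of the resulting sets. It is finite.

If $t$ is large, then inside this ball $X$ coincides with a translate of the packing from Corollary 1 or 2. In particular, $X$ is nonempty. By (2), the distances from $o$ to the deleted points are bounded independently of $t$.

Let $p\in X$. We have to show that no other point of $X$ is closer to $p$ than $\sqrt2$, and that $p$ has at least seven neighbours. If $|p-o|<\varepsilon t$ for some junction $o$, this follows from Corollaries 1 and 2.

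Suppose now that $p\in Y_L$ is at distance at least $\varepsilon t$ from all junctions. Remove from the network the open balls of radius $\varepsilon t/2$ about the junctions. The remaining parts with different lattices are disjoint compact sets, and the distances between them are proportional to $t$. For large $t$ these distances, and also $\varepsilon t/2$, exceed $2C+\sqrt2$. Hence, within distance $\sqrt2$ of $p$, the set $X$ coincides with $Y_L\subset L$.

Write $p=k+w$, where $k\in K_L$, $w\in W(L)$. The point $k$ is far from all junctions, so $k\in F_L\cap L$. Since $k$ is not loose, there is $r\in R(L)$ such that some rod leaves $k$ in the direction $r$, and some rod leaves $k$ in the direction $-r$. The endpoints of these rods lie in $L\cap(k+{\bf R}r)=k+{\bf Z}r$. Therefore $k\pm r\in K_L$. By Theorem 2, $p$ has at least seven neighbours.
\end{proof}

\section{$D(3)\ge7$}

We can now prove our main result.

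\begin{theorem}
There is a finite packing of equal spheres in ${\bf R}^3$ in which every sphere touches at least seven others.
\end{theorem}

By Theorem 3 we need a closed network. Lemma 1 changes the lattice of a loose point. Lemma 2 removes loose points that are surrounded by the edges of a parallelepiped. Lemma 3 gives a network to which Lemma 2 applies, and this completes the proof.

We often use the following observation. Suppose we add to a network a rod with lattice $L$ that meets no rod with another lattice. Then it contains no junction, so we get a network with the same junctions. The interior points of the new rod are not loose, and only its endpoints can be new loose points.

\begin{lemma}
Let $q$ be a loose point of a network, let $U$ be an open set containing $q$, and let $M\in{\cal L}$. Then we can add rods inside $U$ and obtain a network in which $q$ is not loose, and all new loose points lie in $F_M$.
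\end{lemma}

\begin{proof}
Let $q\in F_L$. We may assume that $U$ is a ball about $q$ in which the network consists only of rays of $F_L$ from $q$. If $M=L$, add a short rod with lattice $L$ and midpoint $q$.

Let $M=\sigma_uL$, where $u\in N(L)$. Choose $s\in R(L)$ with $s\cdot u\ne0$, and add a rod $[q-\lambda s,q+\lambda s]\subset U$ with lattice $L$, where $\lambda>0$ is rational. Consider an endpoint $o$ of this rod. If $o$ lies on one of the old rays, then it is not loose. Otherwise, near $o$ the network is a single ray with direction $r=\pm s$. Replacing $u$ by $-u$ if necessary, we have $r\cdot u=-2$. Add three rods with lattice $M$ and midpoint $o$ in the three directions of $R(M)\cap u^\perp$. Take them so short that they lie in $U$ and meet the rest of the network only at $o$. Then $o$ becomes a landing, and the six new loose points lie in $F_M$. We do this for both endpoints.

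In general, join $L$ to $M$ by a chain of twins, as in the Proposition. Make the first step as above, and apply induction on the length of the chain to each new loose point.
\end{proof}

\noindent{\bf Definition.} A {\em cage} with lattice $M$ is a solid parallelepiped with rational vertices whose twelve edges lie in $F_M$. Cages $Q_1,\ldots,Q_m$ {\em enclose} a network if

\medskip

\noindent $(i)$ no face of $Q_i$ is coplanar with a face of $Q_j$ for $i\ne j$;

\medskip

\noindent $(ii)$ a rod whose lattice is not that of $Q_i$ meets the boundary of $Q_i$ in a finite set;

\medskip

\noindent $(iii)$ every loose point lies in the interior of some $Q_i$, and on the boundary of none of them.

\medskip

\noindent The cages may overlap, and rods may pass through their faces.

\begin{lemma}
A network that is enclosed by cages can be extended to a closed network.
\end{lemma}

\begin{proof}
{\bf 1.} For each loose point choose a cage $Q_i$ that contains it. Apply Lemma 1, where $M$ is the lattice of $Q_i$, and $U\subset Q_i$ misses the boundaries of all the cages. Conditions $(i)$--$(iii)$ are preserved. Now every loose point lies inside a cage with its own lattice.

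\medskip

\noindent{\bf 2.} Let $q\in F_M$ be a loose point inside a cage $Q=Q_i$ with lattice $M$. We add rods so that $q$ is no longer loose, no new loose points appear, and $(i)$--$(iii)$ still hold. Repeating this step proves the lemma.

Take rational affine coordinates in which $Q=[0,1]^3$, and let $q=(q_1,q_2,q_3)$. For small rational $\lambda,\mu>0$, let
$$\alpha\in\{q_1-\lambda,\,q_1+\lambda\},\qquad \beta\in\{q_2-\mu,\,q_2+\mu\},\qquad \gamma\in\{0,1\}.$$
Add the following eleven rods, all with lattice $M$:
$$
\begin{array}{ll}
A=\{(y,q_2,q_3): |y-q_1|\le\lambda\},\quad & B_\alpha=\{(\alpha,y,q_3): |y-q_2|\le\mu\},\\[1mm]
C_{\alpha\beta}=\{(\alpha,\beta,y): 0\le y\le1\}, & E_{\alpha\gamma}=\{(\alpha,y,\gamma): 0\le y\le1\}.
\end{array}
$$
They are parallel to edges of $Q$, and hence to vectors of $R(M)$. The point $q$ is interior to $A$. The endpoints of $A$ are interior to the rods $B_\alpha$, those of $B_\alpha$ are interior to the rods $C_{\alpha\beta}$, and those of $C_{\alpha\beta}$ are interior to the rods $E_{\alpha\gamma}$. Finally, the endpoints of $E_{\alpha\gamma}$ are interior to edges of $Q$.

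Let $Z$ be the union of all rods with lattices other than $M$. It remains to choose $\lambda,\mu$ so that the new rods miss $Z$ and meet the boundary of every other cage in a finite set.

For small $\lambda,\mu$ the rods $A$ and $B_\alpha$ miss both $Z$ and all these boundaries.

The projection of $Z$ along the third axis lies in finitely many lines. So $C_{\alpha\beta}$ misses $Z$ and lies in no face plane of another cage, unless $(\alpha,\beta)$ belongs to one of finitely many lines.

The rod $E_{\alpha\gamma}$ lies in a face of $Q$. By $(ii)$ this face contains only finitely many points of $Z$. By $(i)$ its plane meets each face plane of another cage in at most a line. So we have to exclude only finitely many values of $\alpha$.

Thus the bad pairs $(\lambda,\mu)$ near the origin lie in finitely many lines, and we can avoid them.
\end{proof}

\begin{lemma}
There is a network that is enclosed by cages.
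\end{lemma}

\begin{proof}
{\bf 1.} First we construct a network $F^0$ with one corner and one cage, such that the cage reaches farther from the origin than all loose points. Let
$$u=(1,1,1),\quad o=(8,-4,-4),\quad r_1=(-1,0,-1),\quad r_2=(-1,-1,0).$$
Then $\sigma_uo=o$, $\;\sigma_ur_1=\frac13(1,4,1)$, $\;\sigma_ur_2=\frac13(1,1,4)$. For $i=1,2$ take the rod $[o,o+2r_i]$ with lattice $\Lambda$, and the rod $[o,o+2\sigma_ur_i]$ with lattice $\sigma_u\Lambda$.

Put
$$P(\xi,\eta,\zeta)=(7-\xi-\eta,\;\xi+\zeta-4,\;\eta+\zeta-5),$$
$$Q=\{P(\xi,\eta,\zeta):\; 0\le\xi\le4,\; 0\le\eta\le5,\; 0\le\zeta\le2\}.$$
The edges of the parallelepiped $Q$ are parallel to the vectors $(-1,1,0)$, $(-1,0,1)$, $(0,1,1)$ of $R(\Lambda)$. Prolong each edge at one end, by letting its parameter $\xi$, $\eta$ or $\zeta$ run from 0 up to 5, 6 or 3, respectively. Add these twelve rods, with lattice $\Lambda$.

On these twelve rods $x_1\le7$. On the first two rods $x_1\le8$, and on their mirror images $x_1\ge8$, with equality only at $o$. So the sixteen rods form a network $F^0$. Its only junction is the corner $o$, and $Q$ is a cage.

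The vertex $v=P(0,0,0)=(7,-4,-5)$ is the midpoint of $[o,o+2r_1]$. Every other vertex of $Q$ is interior to a prolonged edge. Therefore the loose points are among the far ends of the prolonged edges,
$$
\begin{array}{llll}
(2,1,-5), & (-3,1,0), & (2,3,-3), & (-3,3,2),\\
(1,-4,1), & (-3,0,1), & (1,-2,3), & (-3,2,3),\\
(7,-1,-2), & (3,3,-2), & (2,-1,3), & (-2,3,3),
\end{array}
$$
and the points $(6,-4,-6)$, $(6,-6,-4)$ together with their images under $\sigma_u$. None of them lies in $Q$. (For the last four, note that $x_1\le7$, $x_2\ge-4$, $x_3\ge-5$ on $Q$.) For every loose point $q$ we have
$$|q|^2\le88<90=|v|^2. \eqno(3)$$

\medskip

\noindent{\bf 2.} The origin $P(3,4,1)$ is an interior point of $Q$. Hence the segment from the origin to $v$, without $v$, is interior to $Q$. So the interior of $Q$ contains points of every norm less than $\sqrt{90}$.

Let $S$ be the closed ball of radius $\sqrt{89}$ about the origin. Every point of $S$ is interior to $gQ$ for some rotation $g$. This is an open condition on $g$, so by the Proposition we can take $g\in\Gamma$. By compactness, the interiors of finitely many parallelepipeds $g_1Q,\ldots,g_mQ$, $g_i\in\Gamma$, cover $S$, and they still cover $S$ after all sufficiently small translations.

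Consider the networks $F^i=g_iF^0+z_i$, with lattices $g_i\Lambda$ and $g_i\sigma_u\Lambda$, and their cages $Q_i=g_iQ+z_i$. Here $z_1,\ldots,z_m$ are small rational vectors. By (3), all loose points of all $F^i$ lie in $S$, and hence inside some of the cages.

We choose the $z_i$ so that for $i\ne j$ the rods of $F^i$ do not meet the rods of $F^j$, and no vertex of $Q_i$ or endpoint of a rod of $F^i$ lies in a face plane of $Q_j$. This is possible, because these conditions fail only if $z_i-z_j$ lies in one of finitely many planes.

Then the union of the $F^i$ is a network, and $(i)$ and $(iii)$ hold. A rod of $F^i$ lies in no face plane of $Q_j$ for $j\ne i$, and the two rods of $F^i$ with lattice $g_i\sigma_u\Lambda$ miss $Q_i$. So $(ii)$ holds as well.
\end{proof}

Together with Kert\'esz's bound, Theorem 4 gives

\begin{cor} $\;D(3)=7$ or $8$.
\end{cor}

For a natural class of packings our result is sharp. Let $r_1,r_2,r_3$ be the vectors of $R(L)$ with $r_i\cdot u=-2$. The kissing arrangements of the two classical close packings are
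$$R(L)\quad\mbox{ and }\quad (R(L)\cap u^\perp)\cup\{r_i,\,\sigma_ur_i:\; i=1,2,3\}.$$
Call a packing {\em locally close-packed} if, for each of its points, the vectors to the neighbours form a subset of a congruent copy of one of these two arrangements.

\begin{cor}
A finite locally close-packed $m$-neighbour packing exists if and only if $m\le7$.
\end{cor}

\begin{proof}
Near each of its points, the packing from Theorem 3 is a subset of a lattice $L$, or of a translate of a set $L_-\cup L_-'$ from Theorem 1. So it is locally close-packed.

Conversely, at a vertex of the convex hull the vectors to the neighbours lie in an open half-space. Such a half-space contains at most six vectors of $R(L)$, and at most three vectors of $R(L)\cap u^\perp$. It contains at most four of the six vectors $r_i,\sigma_ur_i$. Indeed, they have the form $h_i\pm z$ with $h_1+h_2+h_3=0$. Up to symmetry, any five of them are the five vectors in the identity
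$$(h_1+z)+(h_1-z)+2(h_2+z)+2(h_3-z)=0.$$
Thus $m\le3+4=7$.
\end{proof}

\section{Conclusions}

Let $k(n)$ denote the kissing number in $n$ dimensions. Compare the first three cases:
$$n=1,\quad D(1)=1=\frac{k(1)}{2};$$
$$n=2,\quad D(2)=3=\frac{k(2)}{2};$$
$$n=3,\quad D(3)\ge7>6=\frac{k(3)}{2}.$$
Talata conjectured that in every finite packing of translates of a convex body, the number of neighbours of some translate is at most half of the translative kissing number (see \cite{Tal} and \cite[Section 4.2]{Sw}). Theorem 4 shows that this fails for the three-dimensional ball.

Our packing is very large, and we have not estimated the number of its spheres. It would be interesting to find a small example. Many of our spheres have more than seven neighbours, so we also do not know whether there is an analogue of Wegner's packing with exactly seven neighbours for each sphere. The main remaining problem is the following.

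\medskip

\noindent{\bf Question.} Is there a finite eight-neighbour packing of equal spheres in ${\bf R}^3$?

\medskip

By Corollary 4, such a packing would have to use kissing arrangements that occur in neither of the two close packings.

\begin{thebibliography}{9}

\bibitem{Alon}
N. Alon, Packings with large minimum kissing numbers, {\it Discrete Math.} {\bf 175} (1997), 249--251.

\bibitem{GFT}
G. Fejes T\'oth, Ten-neighbour packing of equal balls, {\it Period. Math. Hungar.} {\bf 12} (1981), 125--127.

\bibitem{FS}
L. Fejes T\'oth and H. Sachs, Research problem 17, {\it Period. Math. Hungar.} {\bf 7} (1976).

\bibitem{Ker}
G. Kert\'esz, Nine points on the hemisphere, in: {\it Intuitive Geometry (Szeged, 1991)}, Colloq. Math. Soc. J\'anos Bolyai {\bf 63}, North-Holland, 1994, 189--196.

\bibitem{Mac}
A. L. Mackay, A dense non-crystallographic packing of equal spheres, {\it Acta Cryst.} {\bf 15} (1962), 916--918.

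\bibitem{Mus}
O. R. Musin, The one-sided kissing number in four dimensions, {\it Period. Math. Hungar.} {\bf 53} (2006), 209--225.

\bibitem{Sw}
K. J. Swanepoel, Combinatorial distance geometry in normed spaces, in: {\it New Trends in Intuitive Geometry}, Bolyai Soc. Math. Stud. {\bf 27}, Springer, 2018, 407--458; arXiv:1702.00066.

\bibitem{Tal}
I. Talata, On minimum kissing numbers of finite translative packings of a convex body, {\it Beitr\"age Algebra Geom.} {\bf 43} (2002), 501--511.

\end{thebibliography}

\end{document}
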